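\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\heis}{\mathbf{H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hmeas}{\mathcal{H}}
\newcommand{\fin}{\mathcal{F}}
\newcommand{\cells}{\mathcal{Q}}
\newcommand{\lip}{\mathcal{L}}
\newcommand{\seq}[1]{\underline{#1}}
\newcommand{\intd}[1]{\,\mathrm{d}#1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Limsup sets of random analytic sets]{Hausdorff dimension of limsup sets of arbitrary random analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

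\begin{abstract}
The almost sure Hausdorff dimension of the limsup set of independent random analytic sets in a complete doubling metric space is determined, with no openness or density assumption. For generic copies of given sets in Euclidean space or in the Heisenberg group, it is expressed by Hausdorff contents in finite Cartesian products of the sets. This reduces to a series test for Ahlfors regular sets, whereas no series test is valid in general. It is also shown that a random covering set is either empty or of full packing dimension.
\end{abstract}

\maketitle

\section{Introduction}

The limsup set of a sequence $(X_n)$ is the set of points lying in $X_n$ for infinitely many $n$. When the $X_n$ are independently placed copies of given sets $A_n$, it is called a random covering set. Such sets model the limsup sets of Diophantine approximation, and a basic problem is to find their Hausdorff dimension. A direct covering argument bounds it from above by
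\begin{equation}\label{classical}
\inf\Big\{t>0;\ \sum_n\hmeas^t_\infty(A_n)<\infty\Big\},
\end{equation}
where $\hmeas^t_\infty$ is the Hausdorff content. For uniformly distributed copies, this bound is known to be attained almost surely when
\begin{itemize}
\item[-] the $A_n$ are arcs of the circle \cite{Durand,FanWu} or rectangles in a torus \cite{JJKLS,Persson},
\item[-] the $A_n$ are measurable subsets of a Riemann manifold with positive lower density at each of their points \cite{FJJS},
\item[-] the $A_n$ are rectangles in a product of regular spaces \cite{EJJS} or in a Heisenberg group \cite{EJJ,Myllyoja}.
\end{itemize}
For balls whose centres are distributed according to a general measure, see \cite{EP,JJMS,JMS}.

All these results need the sets to have positive measure near each of their points. Ekstr\"om, J\"arvenp\"a\"a and J\"arvenp\"a\"a \cite{EJJ} prove a lower bound in general unimodular groups, but for open sets. Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} show by examples that their density condition cannot be omitted, and their lower bound is zero if the $A_n$ are null sets. As far as we know, no formula has been available without a condition of this kind. The difficulty is that a thin set cannot be assessed on its own, since its contribution depends on which of the other sets it is able to meet.

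In this paper the dimension is determined for arbitrary analytic sets. The idea is to apply the covering argument to finite intersections of the sets. We prove that this always gives the exact value, and we make the value explicit for generic copies of the $A_n$.

Let $\fin$ be the family of non-empty finite subsets of $\nat$, and write $x_F=(x_n)_{n\in F}$. Let $X$ be a complete doubling metric space. For each $n$, let $\P_n$ be a Borel probability measure on a Polish space $\Omega_n$, and let $X_n(\omega_n)$, $\omega_n\in\Omega_n$, be the sections of an analytic subset of $\Omega_n\times X$. Put $\Omega=\prod_n\Omega_n$, $\P=\prod_n\P_n$ and
\[
E(\omega)=\limsup_nX_n(\omega_n).
\]
A \emph{trap} is a family $(Z_F)_{F\in\fin}$ of random subsets of $X$ such that $Z_F$ depends only on $\omega_F$ and
\[
\bigcap_{n\in J}X_n(\omega_n)\subset\bigcup_{F\in\fin,\ F\subset J}Z_F(\omega_F)
\]
for every $\omega$ and every infinite set $J\subset\nat$.

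\begin{theorem}\label{generalthm}
Almost surely,
\[
\dimh E=\inf\Big\{t>0;\ \sum_{F\in\fin}\E\,\hmeas^t_\infty(Z_F)<\infty\text{ for some trap }(Z_F)\Big\}.
\]
Moreover, $E$ is almost surely empty if some trap satisfies $\sum_F\P(Z_F\neq\emptyset)<\infty$, and almost surely non-empty if none does.
\end{theorem}

The bound \eqref{classical} comes from the trap with $Z_{\{n\}}=X_n$ and all other $Z_F$ empty. The theorem allows any distribution of the centres, and it gives the dimension of the part of $E$ in an analytic set $A$ if $X_n$ is replaced by $X_n\cap A$. It is an analogue of the Kahn--Kalai conjecture \cite{KK}, proved by Park and Pham \cite{PP}, according to which a first moment bound locates the threshold of an increasing event up to a logarithmic factor. Nothing is lost in our setting, because an infinite sequence of sets containing a given point can be thinned at will.

We turn to the groups considered in \cite{EJJ}. Let $G$ be a locally compact unimodular group with unit $e$ and a left invariant metric $\varrho$. Assume that its Haar measure $\lambda$ is \emph{$d$-regular} for some $d>0$, meaning that $\lambda(B(x,r))$ is comparable to $r^d$ for $r$ up to the diameter of $G$. The main examples are $\rea^d$ and the Heisenberg group $\heis$, for which $d=4$. Let $W\subset G$ be non-empty, bounded and open, and let $\lambda_W$ be the normalised restriction of $\lambda$ to $W$. Fix $L\geq1$ and let $\lip$ be the compact space of $L$-bi-Lipschitz bijections of $G$ that fix $e$, with the topology of locally uniform convergence. A \emph{distortion} is a Borel probability measure $\kappa$ on $\lip$. Let $\seq A=(A_n)$ be a sequence of analytic subsets of some ball in $G$, and put
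\[
E_{\seq A}=\limsup_nw_nh_n(A_n),
\]
where the pairs $(w_n,h_n)$ are independent with law $\lambda_W\times\kappa$. If $\kappa$ is concentrated on the identity, this is the usual model of random translates.

We call $\kappa$ \emph{transversal} if for all $\eps,R>0$ there is a constant $C$ such that, whenever $0<\varrho(x,y)\leq R$, the law of $h(x)^{-1}h(y)$ under $\kappa$ is at most $C\varrho(x,y)^{-d-\eps}\lambda$.

Give $G^F$ the maximum metric. A \emph{barrier} for $\seq A$ is a family of sets $S_F\subset G^F$, $F\in\fin$, with the following property: if $J$ is infinite and $x_n\in A_n$ for all $n\in J$, then $x_F\in S_F$ for some $F\subset J$. Define
\[
\tau(\seq A)=\inf\Big\{t>0;\ \sum_{F\in\fin}\hmeas_\infty^{t+d(\#F-1)}(S_F)<\infty\text{ for some barrier }(S_F)\Big\}.
\]
This number involves no randomness, and it is at most $d$.

\begin{theorem}\label{groupthm}
For every distortion, $\dimh E_{\seq A}\leq\tau(\seq A)$ almost surely. If the distortion is transversal, then
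\[
\dimh E_{\seq A}=\tau(\seq A)
\]
almost surely.
\end{theorem}

In $\rea^d$, the random similarity $x\mapsto aOx$ is transversal if $a$ is uniform in $[1,L]$, $L>1$, and $O$ is an independent uniform orthogonal map. These are the maps used by Kahane \cite{Kahane} and Mattila \cite{Mattila84} to study the intersection of two Borel sets. In $\heis$ we use the Carnot--Carath\'eodory metric, which is bi-Lipschitz equivalent to the metric of \cite{EJJ}. The following is proved in Section~\ref{heissection}.

\begin{proposition}\label{heisprop}
For every $L>1$ there is a transversal distortion on $\heis$.
\end{proposition}

The exponent $\tau$ can often be computed from a single series. Let $t_{\mathrm H}(\seq A)$ be the infimum of those $t>0$ for which there are $\eps>0$ and sets $N_n$ with
\[
\dimh N_n\leq d-\eps\ \text{ for all }n\qquad\text{and}\qquad\sum_n\hmeas^t_\infty(A_n\setminus N_n)<\infty.
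\]
Define $t_{\mathrm P}(\seq A)$ in the same way, using the packing dimension $\dimp$. Call a set $A$ \emph{$a$-thick} if it carries a finite measure $\mu$ such that $r^{-a}\mu(B(x,r))$ is bounded above and has a positive lower limit as $r\to0$ for each $x\in A$. Bounded Ahlfors regular sets are thick, and so are bounded sets of positive density in the sense of \cite{FJJS}.

\begin{theorem}\label{seriesthm}
We have $t_{\mathrm H}(\seq A)\leq\tau(\seq A)\leq t_{\mathrm P}(\seq A)$. If $A_n$ is $d_n$-thick for every $n$, then
\begin{equation}\label{series}
\tau(\seq A)=\inf\Big\{t>0;\ \sum_{n;\ d_n>d-\eps}\hmeas^t_\infty(A_n)<\infty\text{ for some }\eps>0\Big\}.
\end{equation}
\end{theorem}

If every $d_n$ equals $d$, this is \eqref{classical}. For a new case, let $A_n\subset\rea$ be a symmetric two-piece Cantor set of diameter $n^{-\alpha}$ and dimension $d_n$, where $\alpha\geq1$ and $d_n\to1$. These are null sets, and the limsup set of their random similar copies has dimension $1/\alpha$.

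Transversality cannot be dropped from Theorem~\ref{groupthm}. Let every $A_n$ be
\[
A=\{x\in[0,1];\ \dist(2^{i^2}x,\mathbf Z)\leq1/8\text{ for all }i\in\nat\}.
\]
Since $\dimh A=1$, Frostman's lemma gives $t_{\mathrm H}(\seq A)=1$, so $\tau(\seq A)=1$. But $A-A$ is a null set, so random translates of $A$ are almost surely pairwise disjoint. For plain translates the exact value is therefore given by Theorem~\ref{generalthm} and may be smaller than $\tau$.

It is natural to ask for a set function $\Phi^t$, generalising the singular value functions of \cite{EJJ,JJKLS}, such that the dimension always equals $\inf\{t>0;\ \sum_n\Phi^t(A_n)<\infty\}$. The next theorem shows that there is none.

\begin{theorem}\label{noseriesthm}
There are compact sets $A_n$, contained in a common ball of $G$, and a non-Borel family $\mathcal J\subset2^\nat$ with the following property. For every distortion, $\limsup_{n\in J}w_nh_n(A_n)$ almost surely has dimension at least $d/4$ if $J\in\mathcal J$, and is almost surely empty if $J\notin\mathcal J$.
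\end{theorem}

Indeed, for any non-negative numbers $\Phi^t(A_n)$ that are non-increasing in $t$, the sets $J$ for which $\sum_{n\in J}\Phi^t(A_n)$ diverges for some $t>0$ form a Borel family.

The packing dimension behaves much more simply. In \cite{FJJS} it is shown to be full when infinitely many of the $A_n$ have positive measure. The general statement is as follows, and it includes plain translates in $\rea^d$ and $\heis$.

\begin{theorem}\label{packingthm}
For every $\seq A$ and every distortion, either $E_{\seq A}=\emptyset$ almost surely or $\dimp E_{\seq A}=d$ almost surely.
\end{theorem}

Both dimension formulas rest on a deterministic lemma, proved in Section~\ref{lemmasection}. Let $Y$ be a Polish space. A set $\mathcal S\subset Y\times2^\nat$ is called \emph{hereditary} if $(y,J)\in\mathcal S$ implies that $J$ is infinite and that $(y,J')\in\mathcal S$ for every infinite $J'\subset J$.

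\begin{lemma}\label{mainlemma}
Let $\mathcal S\subset Y\times2^\nat$ be analytic and hereditary, and let $\eps>0$. For $j\geq0$ and $F\in\fin$, let $\pi_{j,F}$ be a Borel map from $Y$ to a Polish space $T_{j,F}$, and let $m_{j,F}$ be a locally finite measure on $T_{j,F}$. Then at least one of the following holds.
\begin{enumerate}[label=\roman*)]
\item There are Borel sets $R_{j,F}\subset T_{j,F}$ with $\sum_{j,F}2^{-j\eps}m_{j,F}(R_{j,F})<\infty$ such that every $(y,J)\in\mathcal S$ satisfies $\pi_{j,F}(y)\in R_{j,F}$ for some $j$ and some $F\subset J$.
\item There is a probability measure $\nu$ on $\mathcal S$ such that the image under $\pi_{j,F}$ of the restriction of $\nu$ to $\{F\subset J\}$ has a density $g_{j,F}$ with respect to $m_{j,F}$, and $\sum_{j,F}\int g_{j,F}^2\intd{m_{j,F}}<\infty$.
\end{enumerate}
\end{lemma}

\subsection*{Notation and conventions}
Measures are Borel measures, completed when necessary; analytic sets are then measurable. For non-measurable quantities, $\E$ and $\P$ denote upper expectation and outer probability. The empty set has dimension $0$. Metrics are denoted by $\varrho$ and diameters by $|\cdot|$, so $\hmeas^t_\infty(S)$ is the infimum of $\sum_i|C_i|^t$ over countable covers of $S$. The $t$-energy of a measure is $I_t(\mu)=\iint\varrho(x,y)^{-t}\intd{\mu(x)}\intd{\mu(y)}$. Applying the Cauchy--Schwarz inequality to a disjoint Borel cover gives
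\begin{equation}\label{energycontent}
\mu(S)^2\leq I_t(\mu)\,\hmeas^t_\infty(S)
\end{equation}
whenever $I_t(\mu)<\infty$. The value of the constant $C$ may change from line to line.

\section{Proof of Lemma~\ref{mainlemma}}\label{lemmasection}

We may assume that $\mathcal S\neq\emptyset$. Choose a Polish space $\Sigma$ and a continuous map $\sigma\mapsto(y_\sigma,J_\sigma)$ from $\Sigma$ onto $\mathcal S$. After refining the Polish topology of $\Sigma$, all the maps $\sigma\mapsto\pi_{j,F}(y_\sigma)$ are continuous \cite[Theorem 13.11]{Kechris}. For a family $f=(f_{j,F})$ of Borel functions $T_{j,F}\to[0,\infty]$, put
\[
\|f\|^2=\sum_{j,F}\int f_{j,F}^2\intd{m_{j,F}},\qquad
Uf(\sigma)=\sum_{j\geq0}\ \sum_{F\subset J_\sigma}f_{j,F}(\pi_{j,F}(y_\sigma)).
\]
The next lemma is a version of the duality between Fuglede's modulus \cite{Fuglede} and probability measures due to Ambrosio, Di Marino and Savar\'e \cite{ADS}. We include a proof, since the measures defining $Uf(\sigma)$ are infinite.

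\begin{lemma}\label{dualitylemma}
If alternative ii) of Lemma~\ref{mainlemma} fails, then there is $f$ with $\|f\|<\infty$ and $Uf=\infty$ everywhere on $\Sigma$.
\end{lemma}

\begin{proof}
For $A\subset\Sigma$, let $\gamma(A)$ be the minimum of $1$ and $\inf\{\|f\|;\ Uf\geq1\text{ on }A\}$. This is a monotone set function.

Suppose that $A_k$ increases to $A$ and $\sup_k\gamma(A_k)<a<1$. Choose $f^k$ with $\|f^k\|\leq a$ and $Uf^k\geq1$ on $A_k$. By weak compactness and Mazur's lemma, there are convex combinations $g^k$ of $f^k,f^{k+1},\dots$ that converge in norm. They satisfy $Ug^k\geq1$ on $A_k$. Given $\delta>0$, pass to a subsequence with $\sum_k\|g^{k+1}-g^k\|<\delta$. Then $g=\sup_kg^k$ satisfies $\|g\|\leq a+\delta$ and $Ug\geq1$ on $A$. Thus $\gamma(A)=\sup_k\gamma(A_k)$.

By the Vitali--Carath\'eodory theorem, every $f$ is dominated by a family $f'$ of lower semicontinuous functions of almost the same norm. Then $Uf'$ is lower semicontinuous, so $\{(1+\delta)Uf'>1\}$ is an open set containing $\{Uf\geq1\}$. Hence $\gamma$ is outer regular. These properties make $\gamma$ a capacity, and Choquet's theorem \cite[Theorem 30.13]{Kechris} shows that $\gamma(\Sigma)$ is the supremum of $\gamma(K)$ over compact sets $K$.

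Suppose that $\gamma(K)>0$ for some compact $K$. Call $f$ \emph{simple} if its components are bounded and continuous and only finitely many are non-zero. The functions $Uf|_K$ with $f$ simple and $\|f\|<\gamma(K)$ form a convex subset of $C(K)$, which is disjoint from the open convex set $\{\psi;\ \psi>1\}$. A functional separating these sets is positive, so there is a probability measure $\nu$ on $K$ for which all these $Uf$ have integral at most $1$. By homogeneity,
\[
\int Uf\intd\nu\leq\|f\|/\gamma(K)
\]
for every simple $f$. By approximation the same holds for every $f$, and $L^2$ duality shows that the image of $\nu$ on $\mathcal S$ satisfies ii).

So if ii) fails, then $\gamma(\Sigma)=0$. Choose $f^k$ with $\|f^k\|\leq2^{-k}$ and $Uf^k\geq1$ on $\Sigma$, and let $f=\sum_kf^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
Suppose that ii) fails, and let $f$ be as in Lemma~\ref{dualitylemma}. Since $\|f\|<\infty$, there are positive numbers $\theta_n\to0$ such that
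\[
\sum_{j,F}\theta_{\max F}^{-2}\int f_{j,F}^2\intd{m_{j,F}}<\infty.
\]
Let $R_{j,F}=\{f_{j,F}>2^{-j\eps/2}\theta_{\max F}\}$. The series in i) converges by Chebyshev's inequality.

Suppose that $(y,J)\in\mathcal S$ and $\pi_{j,F}(y)\notin R_{j,F}$ for all $j$ and all $F\subset J$. Choose $J'=\{n_1<n_2<\cdots\}\subset J$ with $\theta_{n_k}\leq4^{-k}$. By heredity, $(y,J')=(y_\sigma,J_\sigma)$ for some $\sigma$. Exactly $2^{k-1}$ subsets of $J'$ have maximum $n_k$, so
\[
Uf(\sigma)\leq\sum_{j\geq0}2^{-j\eps/2}\sum_{k\geq1}2^{k-1}4^{-k}<\infty.
\]
This contradiction proves i).
\end{proof}

\section{Proof of Theorem~\ref{generalthm}}

For $j\geq0$, let $\cells_j$ be the Borel partition of $X$ into the Voronoi cells of a maximal $2^{-j-1}$-separated set, with ties broken by an enumeration. Let $Q_j(z)$ be the cell containing $z$. The cells have diameter at most $2^{-j}$, and the number of them that meet a ball of radius $2^{1-j}$ is bounded independently of $j$. Hence
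\[
(\mu\times\mu)\{\varrho(x,y)\leq2^{-j}\}\leq C\sum_{Q\in\cells_j}\mu(Q)^2
\]
for every finite measure $\mu$, and consequently
\begin{equation}\label{cellenergy}
I_t(\mu)\leq C\mu(X)^2+C\sum_{j\geq0}2^{jt}\sum_{Q\in\cells_j}\mu(Q)^2.
\end{equation}

\begin{lemma}\label{zeroonelemma}
If $E(\omega)$ has a given property for every $\omega$ in a Borel set of positive probability, then it has that property almost surely.
\end{lemma}

\begin{proof}
Consider the sequences that differ from an element of the Borel set in finitely many coordinates. They form an analytic set, which has probability $1$ by Kolmogorov's zero--one law. Changing finitely many coordinates does not change $E$.
\end{proof}

Let $\mathcal S$ be the set of triples $(z,\omega,J)$ such that $J$ is infinite and $z\in X_n(\omega_n)$ for every $n\in J$. It is analytic and hereditary, with $Y=X\times\Omega$. Put $\Omega_F=\prod_{n\in F}\Omega_n$ and $\P_F=\prod_{n\in F}\P_n$. For a measure $\nu$ on $\mathcal S$ and a Borel set $Q\subset X$, let $\nu_{Q,F}$ be the image under $(z,\omega,J)\mapsto\omega_F$ of the restriction of $\nu$ to $\{z\in Q,\ F\subset J\}$. Write $\|\nu_{Q,F}\|$ for the $L^2(\P_F)$-norm of its density, taken to be infinite if there is no density.

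The following lemma is proved by planting a point of $E$ in the random sequence. A planting argument for finite set systems appears in \cite{MNSZ}.

\begin{lemma}\label{plantinglemma}
Let $\nu$ be a non-zero finite measure on $\mathcal S$, and let $t>0$.
\begin{enumerate}[label=\alph*)]
\item If $\sum_F\|\nu_{X,F}\|^2<\infty$, then $E\neq\emptyset$ almost surely.
\item If $\sum_{j,F}2^{jt}\sum_{Q\in\cells_j}\|\nu_{Q,F}\|^2<\infty$, then $\dimh E\geq t$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
After restricting and normalising, we may assume that $\nu$ is a probability measure and that a fixed $n_0$ belongs to $J$ almost surely. Then
\begin{equation}\label{emptyterm}
\nu\{z\in Q\}\leq\|\nu_{Q,\{n_0\}}\|.
\end{equation}
Draw $(z,\omega,J)$ according to $\nu$, and replace the coordinates $\omega_n$ with $n\notin J$ by independent samples from $\P_n$. Let $\eta$ be the law of the resulting pair $(z,\omega)$. It is concentrated on the analytic set $\{z\in E(\omega)\}$.

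Let $\psi$ be a bounded Borel function of $\omega_1,\dots,\omega_N$. For $F\subset\{1,\dots,N\}$, possibly empty, let $\psi^F$ be obtained by integrating out the coordinates not in $F$, and put $\psi_F=\sum_{H\subset F}(-1)^{\#(F\setminus H)}\psi^H$. This is Hoeffding's decomposition \cite{Hoeffding}. The function $\psi_F$ depends only on $\omega_F$, the identity $\psi^F=\sum_{H\subset F}\psi_H$ holds everywhere, and $\sum_F\E\psi_F^2=\E\psi^2$ by orthogonality. Therefore
\begin{align*}
\int_{Q\times\Omega}\psi(\omega)\intd\eta
&=\int_{\{z\in Q\}}\ \sum_{F\subset J\cap\{1,\dots,N\}}\psi_F(\omega_F)\intd\nu\\
&=\psi_\emptyset\,\nu\{z\in Q\}+\sum_{F\neq\emptyset}\int\psi_F\intd{\nu_{Q,F}}
\leq(\E\psi^2)^{1/2}\Big(2\sum_{F\in\fin}\|\nu_{Q,F}\|^2\Big)^{1/2},
\end{align*}
by \eqref{emptyterm} and the Cauchy--Schwarz inequality. By approximation, the final bound holds for all bounded Borel functions $\psi$ on $\Omega$. Thus, if the last sum is finite, the measure $\eta(Q\times\cdot)$ has a density $M_Q$ with respect to $\P$, and
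\begin{equation}\label{secondmoment}
\E M_Q^2\leq2\sum_{F\in\fin}\|\nu_{Q,F}\|^2.
\end{equation}

In both a) and b), it follows that the $\Omega$-marginal of $\eta$ is absolutely continuous with respect to $\P$. Hence $\eta=\int\mu^\omega\times\delta_\omega\intd{\P(\omega)}$, where the finite measure $\mu^\omega$ is almost surely concentrated on $E(\omega)$ and is non-zero with positive probability. This and Lemma~\ref{zeroonelemma} prove a).

In case b), $\mu^\omega(Q)=M_Q(\omega)$ almost surely for every cell $Q$. By \eqref{secondmoment} and \eqref{cellenergy}, $I_t(\mu^\omega)<\infty$ almost surely. So \eqref{energycontent} gives $\dimh E\geq t$ with positive probability, and Lemma~\ref{zeroonelemma} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generalthm}]
Let $(Z_F)$ be a trap. Applying the definition to the tails of $\{n;\ z\in X_n\}$ shows that
\[
E\subset\bigcup_{\min F>N}Z_F
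\]
for every $N$. If $\sum_F\E\,\hmeas^t_\infty(Z_F)<\infty$, it follows that $\hmeas^t_\infty(E)=0$ almost surely. If $\sum_F\P(Z_F\neq\emptyset)<\infty$, it follows that $E=\emptyset$ almost surely.

For the lower bound, let $t,\eps>0$ be such that $t+\eps$ is smaller than the infimum in the theorem. Apply Lemma~\ref{mainlemma} to $\mathcal S$ with
\[
T_{j,F}=\cells_j\times\Omega_F,\qquad\pi_{j,F}(z,\omega)=(Q_j(z),\omega_F),
\]
and with $m_{j,F}$ equal to $2^{-jt}$ times the product of the counting measure and $\P_F$. Suppose that i) holds. Let $Z_F(\omega_F)$ be the union of the cells $Q\in\cells_j$, $j\geq0$, for which $(Q,\omega_F)\in R_{j,F}$. This is a trap, and
\[
\sum_F\E\,\hmeas_\infty^{t+\eps}(Z_F)\leq\sum_{j,F}2^{-j\eps}m_{j,F}(R_{j,F})<\infty,
\]
contrary to the choice of $t+\eps$. So ii) holds, and this is precisely the hypothesis of Lemma~\ref{plantinglemma}~b). Hence $\dimh E\geq t$ almost surely.

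Finally, apply Lemma~\ref{mainlemma} with $\eps=1$, $T_{j,F}=\Omega_F$, $\pi_{j,F}(z,\omega)=\omega_F$ and $m_{j,F}=2^j\P_F$. If i) holds, let $Z_F=X$ when $\omega_F\in\bigcup_jR_{j,F}$ and $Z_F=\emptyset$ otherwise. This is a trap with $\sum_F\P(Z_F\neq\emptyset)<\infty$. If ii) holds, then $E\neq\emptyset$ almost surely by Lemma~\ref{plantinglemma}~a).
\end{proof}

\section{Proof of Theorem~\ref{groupthm}}

From now on $X=G$, $\Omega_n=G\times\lip$, $\P_n=\lambda_W\times\kappa$ and $X_n=w_nh_n(A_n)$. Regularity implies that $G$ is doubling and that $\lambda$ is comparable to the $d$-dimensional Hausdorff measure. Hence the maps in $\lip$ change $\lambda$ by at most a constant factor. Write
\[
t_F=t+d(\#F-1).
\]
A \emph{selection} is a pair $(x,J)\in G^\nat\times2^\nat$ such that $J$ is infinite and $x_n\in A_n$ for all $n\in J$. The selections form an analytic hereditary set. For a measure $\nu$ on this set, let $\nu_F$ be the image under $(x,J)\mapsto x_F$ of the restriction of $\nu$ to $\{F\subset J\}$.

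The first lemma shows that constants depending on $\#F$ are harmless, however fast they grow.

\begin{lemma}\label{weightlemma}
Let $(\gamma_k)$ be any sequence of positive numbers, and let $s>0$.
\begin{enumerate}[label=\alph*)]
\item If $s<\tau(\seq A)$, there is a probability measure $\nu$ on the selections such that $\sum_F\gamma_{\#F}I_{s_F}(\nu_F)<\infty$.
\item If $s>\tau(\seq A)$, there is a barrier such that $\sum_F\gamma_{\#F}\hmeas_\infty^{s_F}(S_F)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t,\eps>0$. Apply Lemma~\ref{mainlemma} to the selections, with $T_{j,F}=\cells_j^F$, $\pi_{j,F}(x)=(Q_j(x_n))_{n\in F}$ and $m_{j,F}$ equal to $\gamma_{\#F}2^{-jt_F}$ times the counting measure. In case i), the unions of the chosen products of cells form a barrier with
\begin{equation}\label{altone}
\sum_F\gamma_{\#F}\hmeas_\infty^{t_F+\eps}(S_F)<\infty.
\end{equation}
In case ii), apply \eqref{cellenergy} in $G^F$, where the constant depends on $F$ only through $\#F$. Since the $A_n$ lie in a common ball, the first term on the right is controlled by the term $j=0$. We obtain a probability measure $\nu$ with
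\begin{equation}\label{alttwo}
\sum_Fa_{\#F}I_{t_F}(\nu_F)<\infty
\end{equation}
for some positive numbers $a_k$.

The sequence $(a_k)$ in \eqref{alttwo} can be replaced by any other, at the cost of changing $\nu$. To see this, take positive integers $l_1\leq l_2\leq\cdots$. Draw $(x,J)$ according to $\nu$, split $J$ into consecutive blocks of sizes $l_1,l_2,\dots$, and keep one uniformly chosen element of each block. Let $\nu'$ be the law of the resulting selection. A set $F$ can be kept only if its elements lie in distinct blocks, one of which has size at least $l_{\#F}$. Thus $\nu'_F\leq\nu_F/l_{\#F}$, and the $l_k$ may grow as fast as we wish.

To prove a), take $t=s$ and $\eps<\tau(\seq A)-s$, and use the above with all $\gamma_k$ replaced by $1$. Then \eqref{altone} is impossible, so \eqref{alttwo} holds, and we may arrange that $a_k=\gamma_k$.

To prove b), choose $t<s$ and a barrier $(S'_F)$ with $\sum_F\hmeas^{t_F}_\infty(S'_F)<\infty$, and take $\eps=s-t$. We may assume that the $S'_F$ are Borel sets. If \eqref{alttwo} held, we could arrange that $a_k=1$. Then \eqref{energycontent} and the Cauchy--Schwarz inequality would give $\sum_F\nu_F(S'_F)<\infty$. This is impossible, since the barrier property applied to the tails of $J$ shows that every selection satisfies $x_F\in S'_F$ for infinitely many $F\subset J$. Hence \eqref{altone} holds.
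\end{proof}

Fix a ball $B\subset G$ that contains $wh(A_n)$ for all $w\in W$, $h\in\lip$ and $n\in\nat$. For a Borel set $Q\subset G$ and a measure $\theta$ on $G^F$, let $\sigma_Q(\theta)$ be the image of $\lambda|_{Q\cap B}\times\theta\times\kappa^F$ under
\[
(z,x,h)\mapsto\big((zh_n(x_n)^{-1})_{n\in F},\,h\big).
\]
Let $\|\sigma_Q(\theta)\|$ be the $L^2(\lambda^F\times\kappa^F)$-norm of its density, again infinite if there is none.

\begin{lemma}\label{transversallemma}
Let $\kappa$ be transversal and $0<t<s<d$. There are constants $C_k$ such that every finite compactly supported measure $\theta$ on $G^F$ satisfies
\[
\sum_{j\geq0}2^{jt}\sum_{Q\in\cells_j}\|\sigma_Q(\theta)\|^2\leq C_{\#F}\,I_{s_F}(\theta).
\]
\end{lemma}

\begin{proof}
Put $k=\#F$ and $\eps=(s-t)/k$. Constants in this proof may depend on $k$. Write $\|u\|=\varrho(e,u)$ for $u\in G$, and identify $u$ with $(u,\dots,u)\in G^F$.

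Suppose first that $\theta$ has a continuous density. For $h\in\lip^F$, the image of $\theta$ under $h$ has a density $\varphi_h$. These densities are uniformly bounded and vanish outside a common compact set. By unimodularity, the density of $\sigma_Q(\theta)$ at $(w,h)$ is $\int_{Q\cap B}\varphi_h(w^{-1}z)\intd{\lambda(z)}$. Consequently
\[
\|\sigma_Q(\theta)\|^2=\int_{Q\cap B}\int_{Q\cap B}\Gamma(z^{-1}z')\intd{\lambda(z)}\intd{\lambda(z')},
\]
where
\[
\Gamma(v)=\iint\varphi_h(p)\varphi_h(pv)\intd{\lambda^F(p)}\intd{\kappa^F(h)},\qquad v\in G^F.
\]
Summing over $Q$ and $j$, we find that the left side in the lemma is at most
\begin{equation}\label{diagonal}
C\int_{\|u\|\leq1}\|u\|^{-t}\,\Gamma(u)\intd{\lambda(u)}.
\end{equation}

The function $\Gamma$ is continuous, because translation is continuous in $L^2$. It is the density of the image of $\theta\times\theta\times\kappa^F$ under
\[
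(x,y,h)\mapsto(h_n(x_n)^{-1}h_n(y_n))_{n\in F}.
\]
Let $0<r\leq1$ and $V=\{v;\ r/2<\|v_n\|<2r\text{ for all }n\in F\}$. A pair $(x,y)$ contributes to $V$ only if $r/(2L)\leq\varrho(x_n,y_n)\leq2Lr$ for all $n$. For such a pair, transversality and the independence of the $h_n$ bound the density of the image by $Cr^{-(d+\eps)k}$. Thus
\[
\Gamma\leq Cr^{-(d+\eps)k}\,(\theta\times\theta)\{\varrho(x,y)\leq2Lr\}
\]
almost everywhere on the open set $V$, and hence everywhere on $V$. We use this at the diagonal point $u$, with $r=\|u\|$. By Fubini's theorem and regularity, \eqref{diagonal} is at most
\[
C\iint\int_{\|u\|\geq\varrho(x,y)/2L}\|u\|^{-s-dk}\intd{\lambda(u)}\intd{\theta(x)}\intd{\theta(y)}\leq C\,I_{s_F}(\theta).
\]

For general $\theta$ we use \cite[Lemma 3.2]{EJJ}. It states that a finite compactly supported measure on a locally compact $a$-regular space is the weak-$*$ limit of measures $\theta_l$ with continuous compactly supported densities, in such a way that $\limsup_lI_b(\theta_l)\leq I_b(\theta)$ for $0<b<a$. Here $a=dk$ and $b=s_F$. If $\psi\in C_c(G^F\times\lip^F)$, then $\int\psi\intd{\sigma_Q(\theta_l)}$ is the $\theta_l$-integral of a fixed function in $C_c(G^F)$, so it converges to $\int\psi\intd{\sigma_Q(\theta)}$. Taking the supremum over $\psi$ of $L^2$-norm at most $1$ gives $\|\sigma_Q(\theta)\|\leq\liminf_l\|\sigma_Q(\theta_l)\|$. Fatou's lemma completes the proof.
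\end{proof}

\begin{proof}[Proof of Theorem~\ref{groupthm}]
Let $s>\tau(\seq A)$. For $S\subset G^F$, put
\[
Z(S)=\{z\in G;\ (h_n^{-1}(w_n^{-1}z))_{n\in F}\in S\}.
\]
Suppose that $x\in S$ and $|S|=r$. Then $|Z(S)|\leq Lr$, and $Z(S)$ is empty unless the points $w_nh_n(x_n)$, $n\in F$, are within distance $2Lr$ of one another. These points are independent, and their laws are at most $\lambda/\lambda(W)$ by right invariance. So $\E\,\hmeas^s_\infty(Z(S))\leq K^{\#F}r^{s_F}$ for a constant $K$. By countable subadditivity,
\[
\E\,\hmeas^s_\infty(Z(S))\leq K^{\#F}\hmeas_\infty^{s_F}(S)
\]
for every $S\subset G^F$. If $(S_F)$ is a barrier, then $(Z(S_F))$ is a trap. Lemma~\ref{weightlemma}~b) with $\gamma_k=K^k$ and Theorem~\ref{generalthm} now give $\dimh E_{\seq A}\leq s$ almost surely.

Next let $\kappa$ be transversal and $0<t<s<\tau(\seq A)$. Take $\nu$ from Lemma~\ref{weightlemma}~a) with $\gamma_k=\lambda(W)^kC_k$, where $C_k$ is as in Lemma~\ref{transversallemma}. Draw independently a selection $(x,J)$ according to $\nu$, a uniform point $z\in B$, and $(h_n)$ according to $\kappa^\nat$. Put
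\[
w_n=zh_n(x_n)^{-1},\qquad J'=\{n\in J;\ w_n\in W\}.
\]
Given $x$, $J$ and $(h_n)$, an index $n\in J$ belongs to $J'$ exactly when $z\in Wh_n(x_n)$. This has probability $\lambda(W)/\lambda(B)$. By Fatou's lemma, $J'$ is infinite with at least this probability.

Let $\tilde\nu$ be the law of $(z,(w_n,h_n)_n,J')$ restricted to the event that $J'$ is infinite. It is a non-zero measure on $\mathcal S$, because $z=w_nh_n(x_n)\in X_n$ for $n\in J'$. The measure $\tilde\nu_{Q,F}$ is concentrated on $W^F\times\lip^F$ and is at most $\sigma_Q(\nu_F)/\lambda(B)$. Hence
\[
\|\tilde\nu_{Q,F}\|^2\leq\lambda(B)^{-2}\lambda(W)^{\#F}\|\sigma_Q(\nu_F)\|^2.
\]
By Lemma~\ref{transversallemma} and the choice of $\nu$, the measure $\tilde\nu$ satisfies the hypothesis of Lemma~\ref{plantinglemma}~b). Thus $\dimh E_{\seq A}\geq t$ almost surely.
\end{proof}

\section{Transversal distortions in $\heis$}\label{heissection}

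Identify $\heis$ with $\rea^3$, with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+2(xy'-yx'))
\]
and the dilations $\delta_r(x,y,z)=(rx,ry,r^2z)$. The Haar measure is the Lebesgue measure, and the horizontal distribution is the kernel of the left invariant form $\vartheta=\mathrm dz-2(x\,\mathrm dy-y\,\mathrm dx)$. For each smooth function $H$ there is a unique vector field $V_H$ with $\vartheta(V_H)=H$ whose flow preserves the horizontal distribution. It is a linear expression in $H$ and its first derivatives; see \cite{KR}. Below, $|v|$ is the Euclidean norm of $v\in\rea^3$, while balls and distances refer to the Carnot--Carath\'eodory metric.

\begin{lemma}\label{bumplemma}
For sufficiently small $v\in\rea^3$ there are diffeomorphisms $f_v$ of $\heis$, depending smoothly on $v$, such that $f_0$ is the identity, $f_v(p)=vp$ on $B(0,2)$ and $f_v(p)=p$ outside $B(0,4)$. They preserve the horizontal distribution, and $f_v$ and $f_v^{-1}$ stretch horizontal vectors by a factor of at most $1+C|v|$.
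\end{lemma}

\begin{proof}
The flow $p\mapsto(sv)p$, $s\in\rea$, consists of left translations, so it is generated by $V_{H_v}$ for a function $H_v$ that is linear in $v$. Let $\chi$ be a smooth function that equals $1$ on $B(0,3)$ and has compact support in $B(0,4)$. Let $f_v$ be the time-one map of $V_{\chi H_v}$. For small $v$, trajectories starting in $B(0,2)$ stay in $B(0,3)$, so $f_v(p)=vp$ there. The bound on the stretching follows from smoothness in $v$ and compactness of the support.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{heisprop}]
For $j\geq1$, let $N_j$ be a maximal $2^{-j}$-separated subset of $\heis$. Split it into $M$ classes that are $10\cdot2^{-j}$-separated, with $M$ independent of $j$. Let $v_{j,q}$, $q\in N_j$, be independent and uniform in the Euclidean ball $\{|v|\leq aj^{-2}\}$, where $a>0$ is small. For the $m$-th class, define
\[
g_{j,m}(p)=q\,\delta_{2^{-j}}\big(f_{v_{j,q}}(\delta_{2^j}(q^{-1}p))\big)
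\]
if $p\in B(q,4\cdot2^{-j})$ for some $q$ in the class, and $g_{j,m}(p)=p$ otherwise. Since $\varrho$ is a length metric, $g_{j,m}$ is $(1+Caj^{-2})$-bi-Lipschitz. Choose $a$ so small that $\prod_j(1+Caj^{-2})^M\leq L$ and that $g_{j,m}$ moves each point by less than $2^{-j}/M$.

Apply the maps in the order $g_{1,1},\dots,g_{1,M},g_{2,1},\dots$. The partial compositions and their inverses converge uniformly, so the limit $g$ is an $L$-bi-Lipschitz bijection. Let $\kappa$ be the law of $h=g(0)^{-1}g$.

Let $0<\varrho(x,y)\leq R$, and let $j\geq1$ be least with $6L2^{-j}\leq\varrho(x,y)$. Condition on the maps of levels less than $j$. They take $x,y$ to points $x',y'$ with $\varrho(x',y')\geq6\cdot2^{-j}$. Choose $q\in N_j$ with $\varrho(y',q)<2^{-j}$, and condition further on all variables except $v=v_{j,q}$. While the maps of level $j$ are applied, the trajectory of $x'$ stays outside $B(q,4\cdot2^{-j})$, so $g(x)$ does not depend on $v$. The trajectory of $y'$ stays in $B(q,2\cdot2^{-j})$, so
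\[
g(y)=\Psi\big(q\,\delta_{2^{-j}}(v)\,q^{-1}y''\big),
\]
where the point $y''$ and the $L$-bi-Lipschitz map $\Psi$ do not depend on $v$. Left and right translations preserve $\lambda$, and $\delta_{2^{-j}}$ multiplies it by $2^{-4j}$. Hence $h(x)^{-1}h(y)=g(x)^{-1}g(y)$ has conditional density at most $Cj^62^{4j}$. For each $\eps>0$, this is at most $C_{\eps,R}\,\varrho(x,y)^{-4-\eps}$.
\end{proof}

\section{Proof of Theorem~\ref{seriesthm}}

The lower bound for $\tau$ is obtained by choosing the points of a selection one at a time. Each step is a form of Marstrand's slicing estimate; compare \cite[Theorem 7.7]{Mattila95}.

\begin{lemma}\label{greedylemma}
We have $t_{\mathrm H}(\seq A)\leq\tau(\seq A)$.
\end{lemma}

\begin{proof}
Suppose not, and fix a barrier whose series converges for some $t_0<t_{\mathrm H}(\seq A)$. Covering its sets, we obtain countably many boxes $C_i=\prod_{n\in F_i}B_{i,n}$ with the following properties. The $B_{i,n}$ are closed balls of radius $r_i$, the $r_i$ are positive and bounded, $\sum_ir_i^{t_0+d(\#F_i-1)}<\infty$, and every selection $(x,J)$ satisfies $F_i\subset J$ and $x_{F_i}\in C_i$ for some $i$. Fix $t_0<t_1<\cdots<t_{\mathrm H}(\seq A)$.

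We choose indices $n_1<n_2<\cdots$ and points $x_{n_k}\in A_{n_k}$ recursively, with $n_0=0$. At stage $k$, call the box $C_i$ \emph{alive} if every $n\in F_i$ with $n\leq n_k$ is one of $n_1,\dots,n_k$ and satisfies $x_n\in B_{i,n}$. Let $l_i$ be the number of elements of $F_i$ that exceed $n_k$. We maintain the conditions
\begin{equation}\label{invariant}
l_i\geq1\ \text{ for every alive box},\qquad\sum_{C_i\text{ alive}}r_i^{t_k+d(l_i-1)}<\infty.
\end{equation}
They hold at stage $0$. Assume that they hold at stage $k$. For $n>n_k$, let $\Lambda_n$ be the set of $i$ such that $C_i$ is alive and $n$ is the least element of $F_i$ exceeding $n_k$. Put
\[
V_n=\bigcup_{i\in\Lambda_n,\ l_i=1}B_{i,n},\qquad
\psi_n=\sum_{i\in\Lambda_n,\ l_i\geq2}r_i^{t_{k+1}+d(l_i-2)}\chi_{B_{i,n}},\qquad
N_n=\{\psi_n=\infty\}.
\]
By \eqref{invariant}, $\sum_n\hmeas_\infty^{t_k}(V_n)<\infty$. Let $\eps=t_{k+1}-t_k$. If a measure $\mu$ gives mass at most $Cr^{d-\eps}$ to all balls of radius $r$, then \eqref{invariant} shows that $\int\psi_n\intd\mu<\infty$, so $\mu(N_n)=0$. A Borel set of dimension greater than $d-\eps$ carries a non-zero measure of this kind, by Frostman's lemma in metric spaces \cite{Howroyd}. Hence $\dimh N_n\leq d-\eps$.

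Since $t_k<t_{\mathrm H}(\seq A)$, there must be some $n>n_k$ with $A_n\not\subset V_n\cup N_n$. Let $n_{k+1}=n$ and choose $x_n\in A_n\setminus(V_n\cup N_n)$. The boxes alive at stage $k+1$ are of two kinds. Those from $\bigcup_{m>n}\Lambda_m$ keep their value of $l_i$. Those from $\Lambda_n$ have $x_n\in B_{i,n}$, and their value of $l_i$ drops by one. It remains positive because $x_n\notin V_n$, and their total contribution to the new series is $\psi_n(x_n)<\infty$. So \eqref{invariant} persists.

The resulting selection lies in some box $C_i$. This box is alive at every stage and eventually has $l_i=0$, which contradicts \eqref{invariant}.
\end{proof}

\begin{lemma}\label{thicklemma}
Let $0<t<t'$ and $t\leq a$. If $A$ is $a$-thick and $\dimh N<a$, then
\[
\hmeas^{t'}_\infty(A)\leq C\hmeas^t_\infty(A\setminus N),
\]
where $C$ depends only on $t$, $t'$ and an upper bound for $|A|$.
\end{lemma}

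\begin{proof}
Let $\mu$ be the measure in the definition of thickness, so that $\mu(N)=0$. Cover $A\setminus N$ by closed balls with centres $x_i$ and radii $r_i\leq|A|+1$, and put $m=\sum_ir_i^t\delta_{x_i}$. It suffices to prove that $\hmeas^{t'}_\infty(A)\leq Cm(G)$.

The union of the doubled balls has $t'$-content at most $Cm(G)$. Let $x\in A$ lie outside this union. If the $i$-th ball meets $B(x,r)$, then $2r_i<\varrho(x,x_i)<r+r_i$, so $r_i<r$ and $x_i\in B(x,2r)$. Hence
\[
\mu(B(x,r))\leq C_A\,r^{a-t}\,m(B(x,2r)),
\]
with a constant $C_A$ depending on $\mu$. Since $\mu$ has positive lower density at $x$ and $t'>t$, it follows that $m(B(x,r))\geq r^{t'}$ for all sufficiently small $r$. By the $5r$-covering theorem, the set of these points $x$ has $t'$-content at most $10^{t'}m(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seriesthm}]
Suppose that $\dimp N_n\leq d-\eps$ for all $n$ and that $\sum_n\hmeas^t_\infty(A_n\setminus N_n)<\infty$. Choose $k\geq2$ with $k\eps>d$. Put $S_{\{n\}}=A_n\setminus N_n$, put $S_F=\prod_{n\in F}N_n$ when $\#F=k$, and let the other $S_F$ be empty. This is a barrier. When $\#F=k$,
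\[
\dimh S_F\leq\dimp S_F\leq k(d-\eps)<t_F,
\]
so the corresponding content is zero. Thus $\tau(\seq A)\leq t_{\mathrm P}(\seq A)$. Together with Lemma~\ref{greedylemma}, this proves the first statement.

Now let $A_n$ be $d_n$-thick, and denote the right side of \eqref{series} by $t_*$. The lower density condition gives $\dimp A_n\leq d_n$. Taking $N_n=A_n$ when $d_n\leq d-\eps$ and $N_n=\emptyset$ otherwise shows that $t_{\mathrm P}(\seq A)\leq t_*\leq d$. Conversely, let $t<d$, $\eps$ and $N_n$ be as in the definition of $t_{\mathrm H}(\seq A)$. After decreasing $\eps$, we have $t\leq d-\eps$. Lemma~\ref{thicklemma} applies to every $n$ with $d_n>d-\eps$ and shows that $t_*\leq t'$ for all $t'>t$. Hence $t_*\leq t_{\mathrm H}(\seq A)$.
\end{proof}

\section{Proofs of Theorems~\ref{noseriesthm} and~\ref{packingthm}}

\begin{proof}[Proof of Theorem~\ref{noseriesthm}]
Identify $\nat$ with the set of finite sequences of natural numbers, and call two indices \emph{comparable} if one extends the other. Let $\mathcal J$ be the family of sets that contain an infinite chain of pairwise comparable indices. A tree belongs to $\mathcal J$ exactly when it has an infinite branch. The trees form a closed subset of $2^\nat$, and those with an infinite branch form a non-Borel set \cite[Theorem 27.1]{Kechris}. So $\mathcal J$ is not Borel.

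Assign pairwise disjoint infinite subsets of $\nat$ to the unordered incomparable pairs, and let $M_n$ be the union of the sets assigned to the pairs containing $n$. For $m\neq n$, the set $M_m\cap M_n$ is empty if $m$ and $n$ are comparable, and infinite otherwise.

Let $B_0\supset B(e,2)$ be a closed ball so large that $wh(B_0)\supset B(e,2)$ for all $w\in W$ and $h\in\lip$. Let $\delta_i$ decrease to $0$ rapidly, as specified below. Let $P_i$ be the union of the closed balls of radius $\delta_i^3$ centred at the points of a maximal $\delta_i$-separated subset of $B_0$, and define
\[
A_n=B_0\cap\bigcap_{i\in M_n}P_i.
\]

If $m$ and $n$ are incomparable, then for every $i\in M_m\cap M_n$,
\[
\P(X_m\cap X_n\neq\emptyset)\leq C\delta_i^{-2d}\delta_i^{3d},
\]
by summing over pairs of balls of $P_i$. Letting $i\to\infty$ shows that $X_m$ and $X_n$ are almost surely disjoint. Hence $\limsup_{n\in J}X_n$ is almost surely empty when $J\notin\mathcal J$.

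Now let $J$ be an infinite chain. Put $P_i'=w_nh_n(P_i)$ if $i\in M_n$ for some $n\in J$, which is then unique, and put $P_i'=P_i$ otherwise. Then
\[
\bigcap_{n\in J}X_n\supset B(e,2)\cap\bigcap_iP_i'.
\]
The set $P'_i$ contains closed balls of radius $r_i=\delta_i^3/L$ whose centres are $\delta_i/L$-separated and come within distance $L\delta_i$ of every point of $B(e,2)$. Let $r_0=\min(1,|G|)$. If $\delta_i$ is small compared to $r_{i-1}$, these balls are disjoint, and every closed ball of radius $r_{i-1}$ in $B(e,2)$ contains at least $C^{-1}(r_{i-1}/\delta_i)^d$ of them.

Starting from the closed ball of radius $r_0$ about $e$, distribute the mass $r_0^{d/4}$ evenly through this nested family. This gives a measure $\mu$ on $\bigcap_{n\in J}X_n$. By induction, a ball of level $i$ has mass at most
\[
Cr_{i-1}^{d/4}(\delta_i/r_{i-1})^d\leq r_i^{d/4},
\]
provided that $\delta_i$ is small enough in terms of $r_{i-1}$, $G$ and $L$. A ball of radius $r\in[r_i,r_{i-1})$ meets at most $C\max(1,r/\delta_i)^d$ balls of level $i$. Its mass is therefore at most
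\[
C\max\big(r_i^{d/4},\,r_{i-1}^{d/4}(r/r_{i-1})^d\big)\leq Cr^{d/4}.
\]
By the mass distribution principle, $\dimh\bigcap_{n\in J}X_n\geq d/4$. This proves the claim for every set in $\mathcal J$.
\end{proof}

In the last proof we use the following fact. If $\mu$ is a finite measure concentrated on a set of packing dimension less than $s$, then
\begin{equation}\label{packingfact}
\mu(Q_j(z))\geq2^{-js}\quad\text{for $\mu$-almost every $z$ and all sufficiently large $j$.}
\end{equation}
Indeed, the set is covered by countably many closed sets $K$ of upper box dimension less than some $s'<s$. The cells in $\cells_j$ that meet $K$ and have mass less than $2^{-js}$ have total mass at most $C_K2^{j(s'-s)}$, and the Borel--Cantelli lemma applies.

\begin{proof}[Proof of Theorem~\ref{packingthm}]
Write $E=E_{\seq A}$. The event $\{E\neq\emptyset\}$ is analytic, so by Lemma~\ref{zeroonelemma} we may assume that it has probability $1$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris} gives measurable maps $\zeta$ and $J$ with $(\zeta(\omega),\omega,J(\omega))\in\mathcal S$ almost surely. (This selection theorem is applied to covering problems in \cite{AM}.)

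We first make the distribution of the selected point absolutely continuous. Let $u$ be independent of $\omega$ and uniform in a ball $B_1\supset WW^{-1}$. Put $w'_n=uw_n$ if $uw_n\in W$, and otherwise let $w'_n$ be an independent uniform point of $W\setminus uW$. Since $\lambda(uW\setminus W)=\lambda(W\setminus uW)$, the sequence $\omega'=(w'_n,h_n)_n$ has law $\P$. The point $z=u\zeta(\omega)$ lies in a fixed ball, and its law is at most $\lambda/\lambda(B_1)$. It belongs to $X_n(\omega'_n)$ for every $n$ in
\[
J'=\{n\in J(\omega);\ uw_n\in W\}.
\]
Given $\omega$, each $n\in J(\omega)$ lies in $J'$ with probability $\lambda(W)/\lambda(B_1)$. So $J'$ is infinite with positive probability.

Fix $0<s<d$, put $\eps=(d-s)/2$, and choose an integer $k>d/\eps$. If $\nat$ is coloured at random with $k$ colours, a given infinite set almost surely has infinitely many elements of each colour. By Fubini's theorem, there is a fixed partition $\nat=N_1\cup\dots\cup N_k$ such that, with positive probability, all the sets $J'\cap N_i$ are infinite. Let $\eta$ be the law of $(z,\omega')$ conditioned on this event, and write $\omega$ for its second coordinate from now on. The marginals of $\eta$ are at most $C\lambda$ and $C\P$.

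Let $\mu_i^\omega$ be the conditional law of $z$ under $\eta$ given the coordinates of $\omega$ in $N_i$. It is $\eta$-almost surely concentrated on $\limsup_{n\in N_i}X_n\subset E$. Put
\[
\mathcal K_{i,j}(\omega)=\{Q\in\cells_j;\ \mu_i^\omega(Q)\geq2^{-js}\}.
\]
This family has at most $2^{js}$ elements, and $\mathcal K_{1,j},\dots,\mathcal K_{k,j}$ are independent under $\P$.

Suppose that $\dimp E\geq s$ does not hold almost surely. The set of $\omega$ for which \eqref{packingfact} fails for $\mu_i^\omega$ is Borel. If it had positive probability under $\eta$, then $\dimp E\geq s$ would hold on a Borel set of positive $\P$-measure, contrary to Lemma~\ref{zeroonelemma}. Therefore
\begin{equation}\label{allcolours}
\lim_{j\to\infty}\eta\{Q_j(z)\in\mathcal K_{i,j}(\omega)\text{ for all }i\}=1.
\end{equation}

Call a cell $Q\in\cells_j$ \emph{heavy} if $\P(Q\in\mathcal K_{i,j})>2^{-j\eps}$ for some $i$. There are at most $k2^{j(s+\eps)}=k2^{j(d-\eps)}$ heavy cells, so $z$ lies in one of them with $\eta$-probability at most $Ck2^{-j\eps}$. By independence, any other cell belongs to all the $\mathcal K_{i,j}$ with $\P$-probability at most $2^{-jk\eps}$. Only $C2^{jd}$ cells can contain $z$. Thus the probability in \eqref{allcolours} is at most
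\[
Ck2^{-j\eps}+C2^{j(d-k\eps)},
\]
which tends to $0$. This contradiction shows that $\dimp E\geq s$ almost surely. Since $s<d$ was arbitrary and $\dimp G=d$, the theorem follows.
\end{proof}

\end{document}
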